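# A short proof that the positive half of the Maulik–Okounkov algebra of a cyclic quiver is quantum toroidal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the positive half of the Maulik–Okounkov quantum affine algebra of affine type $A$ is isomorphic to the positive half of the quantum toroidal algebra. We deduce this directly from the axioms of stable envelopes. A Hecke operator conjugated by a stable envelope is a Laurent polynomial in the spectral parameter, so its expansions at $0$ and $\infty$ agree. This identity is a recursion that expresses the triangular part of the stable envelope through Hecke operators.

## 1. Introduction

Two algebras act on the equivariant $K$-theory of the Nakajima varieties of the cyclic quiver with $n\ge2$ vertices. The quantum toroidal algebra acts by Hecke correspondences [VV1, Na]. The Maulik–Okounkov algebra is generated by matrix coefficients of $R$-matrices built from stable envelopes [MO, OS]. The main theorem of [Z1] says that their positive halves are isomorphic. The difficulty is to show that every matrix coefficient is a polynomial in Hecke operators.

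**Previous results.**

- Zhu's proof [Z1] degenerates two quantum difference equations to the Dubrovin connection and compares their monodromy. It uses slope subalgebras, Neguţ's Pieri rules and the Botta–Davison theorem.
- Neguţ [N3] embeds the double $K$-theoretic Hall algebra of any quiver in the Maulik–Okounkov algebra. He reduces surjectivity to a conjecture on the coproduct.
- Zhu [Z2] obtains the isomorphism for all quivers, including integral forms and Hopf structures. That proof embeds slope subalgebras in wall subalgebras and uses a categorical factorization theorem of Pădurariu and Toda.
- The cohomological analogue is due to Botta–Davison [BD] and Schiffmann–Vasserot [SV].

**What is new.** The contribution is the proof, specifically the recursion (7) in Proposition 4. It settles the difficult inclusion by one induction on the number of boxes, at a single slope. It uses no difference equations, slope subalgebras, universal $R$-matrices, dimension counts, categorical decompositions or cohomological results. The facts we quote are listed as (H1)–(H3) and (S1)–(S4) below. None of them relates stable envelopes to the toroidal algebra.

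The positive half is described in two ways in [Z1], by wall $R$-matrices and by the action on vacuum vectors. Theorem A treats the first. Theorem B treats the second and also identifies the whole algebra. We do not reprove the integral statements of [Z2], or the identification of individual wall $R$-matrices with universal ones, which is an intermediate step in [Z1].

**Borrowed ideas.** The properness argument of Lemma 3 comes from [MO, OS]. Lemma 2 is the known relation between localization and the Drinfeld coproduct; see [VV2]. Reading generators off the first entries of an $R$-matrix follows [DF, MO, N3], and cyclicity of the auxiliary vacuum is also used in [N3]. Splitting a twist between two Drinfeld coproducts appears in [EF]. The recursion has the shape of a Birkhoff factorization, as in [CK].

## 2. Definitions and statements

### 2.1. Quiver varieties

Put $I=\mathbb Z/n$, $\mathbb F=\mathbb Q(q,t)$, $t_1=qt$, $t_2=q/t$ and $\hbar=q^2$. Let $\mathcal M(v,w)$ be the Nakajima variety of representations generated by their framing. We work equivariantly for the torus that scales the arrows and the framing lines.

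The fixed points are tuples $\lambda$ of partitions, one for each framing weight $u$. If $u$ sits at vertex $i$, the box $(k,l)\in\mathbb N^2$ of its partition has colour $i+k-l$ and weight $z_\square=ut_1^kt_2^l$. Distinct boxes have distinct weights. Let $\dim\lambda\in\mathbb N^I$ count the boxes by colour, and let $|\lambda|$ be their total number.

Let $K(w)$ be the localized equivariant $K$-theory of $\bigsqcup_v\mathcal M(v,w)$. It is a vector space over the field $\mathbb F_w$ generated over $\mathbb F$ by the framing weights. We use the basis $|\lambda\rangle$ in which a class $\alpha$ equals $\sum_\lambda\alpha|_\lambda\,|\lambda\rangle$.

Identify $\lambda$ with the pair $(V,W)$ of $I$-graded characters of the tautological and framing bundles at $\lambda$. Identify a box with the pair $(z_\square,0)$ placed at its colour. For pairs $x=(V,W)$ and $y=(V',W')$ set
$$
P(x,y)=\sum_iV'_i\,(t_1V_{i-1}-V_i+W_i)^\vee,\qquad N(x,y)=P(x,y)+\hbar^{-1}P(y,x)^\vee .
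$$
The tangent space at $\lambda$ is $N(\lambda,\lambda)$, and $P(\lambda,\lambda)$ is the standard polarization.

Extend the functions $\Lambda(p)=1-p^{-1}$ and $g(p)=-q\,\frac{1-p}{1-q^2p}$ multiplicatively from weights to virtual characters. When $N(x,y)$ does not contain the trivial weight, put
$$
\zeta(x,y)=\frac{\Lambda(N(x,y))}{\det(qP(y,x))}.
$$
This is multiplicative in each argument. It is unchanged when $x$ and $y$ are rescaled by the same weight. Since $N(y,x)=\hbar^{-1}N(x,y)^\vee$, we have
$$
\zeta(x,y)/\zeta(y,x)=g(N(x,y)).\tag{1}
$$

### 2.2. Hecke operators

For $i\in I$ and $d\in\mathbb Z$, define operators whose only nonzero entries are
$$
\langle\lambda|e_{i,d}|\mu\rangle=z_\square^d\,\zeta(\square,\mu),\qquad
\langle\mu|f_{i,d}|\lambda\rangle=z_\square^d\,\zeta(\lambda,\square)^{-1},\tag{2}
$$
where $\lambda=\mu+\square$ and $\square$ has colour $i$. For $r\ne0$, write $\psi_r$ for the $r$-th power sum of a character. We use the following $\mathbb F$-subalgebras of $\prod_w\operatorname{End}K(w)$:

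- $\mathcal A^+$ is generated by the $e_{i,d}$, and $\mathcal A^-$ by the $f_{i,d}$.
- $Z$ is generated by the framing scalars $(-q)^{\pm w_i}$ and $\psi_r(W_i)$.
- $\mathcal A^0$ is generated by $Z$, $(-q)^{\pm v_i}$ and $\psi_r(V_i)$.
- $\mathcal A$ is generated by $\mathcal A^+$, $\mathcal A^0$ and $\mathcal A^-$.

Let $\mathbf U^+=U^+_{q,t}(\widehat{\widehat{\mathfrak{sl}}}_n)$, with its Drinfeld generators $\mathbf e_{i,d}$. We quote three standard facts.

**(H1)** [Na, §5] The Hecke correspondence is a smooth closed subvariety of the fibre product of two quiver varieties over the affine quiver variety. Its normal space in the product at $(\lambda,\mu)$ is $N(\lambda,\mu)-\hbar^{-1}$. By localization, the operators (2) are therefore given, up to constants, by line bundles on this correspondence, and the entries (2) are finite and nonzero.

**(H2)** [VV1, Na, N1] The assignment $\mathbf e_{i,d}\mapsto e_{i,d}$ defines a homomorphism $\mathbf U^+\to\mathcal A^+$. Moreover $[e_{i,d},f_{j,d'}]\in\mathcal A^0$.

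**(H3)** [N1, N2] The shuffle map
$$
\operatorname{sh}(\mathbf e_{i_1,d_1}\cdots\mathbf e_{i_m,d_m})=\operatorname{Sym}\Big[z_1^{d_1}\cdots z_m^{d_m}\prod_{k<l}\zeta(z_k,z_l)\Big]
$$
is well defined and injective on $\mathbf U^+$. Here $z_k$ is a box of colour $i_k$ with indeterminate weight, and Sym sums over permutations of variables of equal colour. For $n=2$ the Serre relations are understood in the form for which this holds, as they must be in [Z1, §2.3].

The references [N1, Z1] use the factors $p^{1/2}-p^{-1/2}$. This multiplies $\zeta(x,y)$ by the symmetric factor $(\det P(x,y)\det P(y,x))^{1/2}$. It conjugates (2) by the diagonal operator $(\det P(\lambda,\lambda))^{1/2}$ and does not change the kernel of sh.

### 2.3. Stable envelopes

Fix an auxiliary framing $w_0$ and write $\mathbb F_0=\mathbb F_{w_0}$. Let $A=\mathbb C^*$, with coordinate $a$, scale the first summand of the framing $w_0+w$. The $A$-fixed components are products $\mathcal M(v_0,w_0)\times\mathcal M(v,w)$. The torus fixed points are the pairs $a\lambda+\nu$.

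After extending scalars, we identify $K(w_0+w)$ with $K(w_0)\otimes K(w)$ through these fixed point bases. The stable envelope then becomes a square matrix that preserves the total dimension vector. Its entries are Laurent polynomials in $a$.

Call a slope $s\in\mathbb R^I$ *generic* if $s\cdot k\notin\mathbb Z$ for all nonzero $k\in\mathbb N^I$. Let $S=S_s$ be the stable envelope for the chamber in which $N(\nu,a\lambda)$ is attracting and $N(a\lambda,\nu)$ is repelling. Let $\bar S$ be the envelope for the opposite chamber. We take $\hbar^{1/2}=-q$, which matches the signs in the toroidal algebra of [N1, Z1]. The other root is obtained by $(q,t)\mapsto(-q,-t)$.

We quote the axioms and duality of stable envelopes [OS, Theorem 1 and Proposition 1]; existence is proved in [AO].

**(S1)** A stable envelope is supported on the full attracting set.

**(S2)** The part of $S$ from a fixed component to itself is the diagonal matrix $D=\zeta(a\lambda,\nu)$. For $\bar S$ it is $\bar D=\zeta(\nu,a\lambda)$.

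Indeed, the normalization in [OS] is $(-\hbar^{-1/2})^{\operatorname{rk}T^{1/2}_{>0}}(\det T^{1/2}_{>0})^{-1}\Lambda(N_-)$. For $S$ we have $T^{1/2}_{>0}=P(\nu,a\lambda)$ and $N_-=N(a\lambda,\nu)$.

**(S3)** Consider the entry of $S$ in row $(\lambda,\nu)$ and column $(\mu,\nu')$. Its exponents of $a$ lie in the Newton interval of $D(\lambda,\nu)$ shifted by $s\cdot(\dim\lambda-\dim\mu)$. The same holds for $\bar S$ and $\bar D$.

**(S4)** Up to signs, the inverse of a stable envelope is the transpose correspondence of the envelope with opposite chamber, polarization and slope.

### 2.4. The theorems

Suppose an operator $T$ on $K(w_0)\otimes K(w)$ is given for every $w$. Its *block* $T_{\lambda\mu}=\langle\lambda|T|\mu\rangle$ is taken in the auxiliary factor and acts on all $K(w)$ at once. Write $T^{(0)}$ and $T^{(\infty)}$ for the Laurent expansions at $a=0$ and $a=\infty$.

A *matrix coefficient* of $T$ is obtained by taking the coefficient of a power of $a$ in either expansion of a block, and applying an $\mathbb F$-linear functional $\mathbb F_0\to\mathbb F$. For the operators below, the entries of these coefficients lie in $\mathbb F_0\otimes_{\mathbb F}\mathbb F_w$, so the result belongs to $\prod_w\operatorname{End}K(w)$. If $w_0=\delta_i$ is a single line at vertex $i$, we absorb its weight into $a$ and no functional is needed.

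The *wall $R$-matrices* are the operators $S_{\sigma+\varepsilon\theta}^{-1}S_{\sigma-\varepsilon\theta}$. Here $\sigma$ lies on a wall, $\theta$ or $-\theta$ is ample, and $\varepsilon$ is small, depending on the quiver variety. In our chamber their blocks raise $v$.

The **positive half** $U^{MO,+}$ is the algebra generated by the matrix coefficients of the wall $R$-matrices, for all $w_0$ and all walls [Z1, §§3.2–3.3]. The proof will show that one may equally set $a=1$, as in [Z1], or use only one direction of crossing.

> **Theorem A.** We have $U^{MO,+}=\mathcal A^+$, and $\mathbf e_{i,d}\mapsto e_{i,d}$ is an isomorphism of graded $\mathbb F$-algebras
> $$U^+_{q,t}(\widehat{\widehat{\mathfrak{sl}}}_n)\xrightarrow{\ \sim\ }U^{MO,+}.$$

Now fix a generic $s$ and put $R=\bar S^{-1}S$. Changing the chamber, or dualizing the auxiliary space, replaces the matrix coefficients of $R$ by those of $R^{-1}$. Tensor products of auxiliary spaces give products of matrix coefficients. To cover all conventions, let $U^{MO}$ be generated by the matrix coefficients of $R$, or of $R^{-1}$, or of both, for all $w_0$. Put $\mathrm{vac}=(|\emptyset\rangle)_w\in\prod_wK(w)$ and $\operatorname{ev}(x)=x\cdot\mathrm{vac}$.

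> **Theorem B.** (i) The matrix coefficients of $R$ generate exactly $\mathcal A$.
>
> (ii) In each of the three conventions, the action on $\mathrm{vac}$ gives an isomorphism
> $$Z\otimes_{\mathbb F}\mathbf U^+\xrightarrow{\ \sim\ }U^{MO}\cdot\mathrm{vac}\cong U^{MO}/\ker(\operatorname{ev}).$$

The quotient in (ii) is the other description of the positive half in [Z1]. Its degree zero part is $Z$, so that description must be read with the framing parameters as scalars. Since $\ker(\operatorname{ev})$ is only a left ideal, the quotient gets its multiplication from $U^{MO,+}$.

## 3. Proof of Theorem A

Write
$$S=DJ,\qquad G=J^{-1}.$$

**Lemma 1.** *Let $T$ be $J$ or $G$. Then $T_{\lambda\lambda}=1$. For $\lambda\neq\mu$, the block $T_{\lambda\mu}$ vanishes unless $k=\dim\mu-\dim\lambda$ is a nonzero element of $\mathbb N^I$. In that case*
$$
T^{(0)}_{\lambda\mu}\text{ contains only }a^r\text{ with }r>-s\cdot k,\qquad
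T^{(\infty)}_{\lambda\mu}\text{ contains only }a^r\text{ with }r<-s\cdot k.\tag{3}
$$

*Proof.* The attracting directions are the maps into the auxiliary summand. A point attracted to $\mathcal M(v_0,w_0)\times\mathcal M(v,w)$ is therefore block triangular, and its auxiliary framing generates a subrepresentation of dimension $v_0$. This dimension vector can only drop under specialization. So (S1) and (S2) give the triangular form of $J$.

Dividing (S3) by $D$ gives (3) for $J$ with weak inequalities. They are strict because $s\cdot k\notin\mathbb Z$. The bounds add under multiplication, so they pass to $G=\sum_{j\ge0}(1-J)^j$, a sum that is finite on each column. ∎

**Lemma 2.** *Let $e_{i,d}$ act on $K(w_0+w)$. Then*
$$
D^{-1}e_{i,d}D=a^d\,e_{i,d}\otimes1+H,\tag{4}
$$
*where $H$ is block diagonal, $H^{(0)}_{\lambda\lambda}\in(\mathbb F_0\mathcal A^+)[[a]]$ and $H^{(\infty)}_{\lambda\lambda}\in(\mathbb F_0\mathcal A^+)[[a^{-1}]]$.*

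*Proof.* Start at $a\lambda+\nu$. Adding a box to $\lambda$ has coefficient $(az_\square)^d\zeta(\square,\lambda)\zeta(a\square,\nu)$, and it multiplies $D$ by $\zeta(a\square,\nu)$. This gives the first term of (4).

Adding a box to $\nu$ has coefficient $z_\square^d\zeta(\square,\nu)\zeta(\square,a\lambda)$, and it multiplies $D$ by $\zeta(a\lambda,\square)$. Thus $H_{\lambda\lambda}$ is $e_{i,d}$ with each entry multiplied by
$$
\zeta(\square,a\lambda)/\zeta(a\lambda,\square)=g(N(\square,a\lambda)).\tag{5}
$$
This is a rational function of $a/z_\square$ over $\mathbb F_0$. It depends only on $\lambda$ and $i$, and it is regular at $0$ and $\infty$. If either of its expansions is $\sum_rc_r(a/z_\square)^r$, the corresponding expansion of $H_{\lambda\lambda}$ is $\sum_rc_ra^re_{i,d-r}$. ∎

**Lemma 3.** *Let $\Phi$ be $1$, $e_{i,d}$ or $f_{i,d}$, and let $s,s'$ be generic. The entries of $S_{s'}^{-1}\Phi S_s$ are Laurent polynomials in $a$. The same holds in the opposite chamber.*

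*Proof.* Let $X$ and $X'$ be the source and target quiver varieties of $\Phi$. Let $\pi$ denote their projective maps to a common affine quiver variety $X_0$. Torus fixed points map to the origin. Let $L_+$ and $L_-$ be the closed subsets of $X_0$ that $A$ attracts to the origin in the given and the opposite chamber. Since $X_0$ is affine, $L_+\cap L_-=\{0\}$.

Take torus fixed points $p\in X^A$ and $p'\in X'^A$. By (S1), $S_s(\mathcal O_p)$ is supported on $\pi^{-1}(L_+)$. By (H1), so is $\Phi S_s(\mathcal O_p)$. By (S4),
$$
\big(S_{s'}^{-1}\Phi S_s(\mathcal O_p)\big)\big|_{p'}=\pm\chi\big(X',\,S''(\mathcal O_{p'})\otimes\Phi S_s(\mathcal O_p)\big),
$$
where $S''$ is an envelope for the opposite chamber. The class $S''(\mathcal O_{p'})$ is supported on $\pi^{-1}(L_-)$. The tensor product is therefore supported on the projective variety $\pi^{-1}(0)$, so its Euler characteristic is a Laurent polynomial. Finally, $|p\rangle=\mathcal O_p/\Lambda(T_pX^A)$, and this denominator does not involve $a$. ∎

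**Proposition 4.** *All coefficients of both expansions of $J_{\lambda\mu}$ and $G_{\lambda\mu}$ lie in $\mathbb F_0\mathcal A^+$. They depend on $s$ only through the integers $\lfloor s\cdot k\rfloor$ with $k\in\mathbb N^I$ and $\sum_ik_i\le|\mu|$.*

*Proof.* Fix $i$ and $d$, and put
$$
Y=a^d(e_{i,d}\otimes1)(J-1)+HJ.
$$
Since $J-1$ removes at least one auxiliary box, $Y_{\kappa\rho}=0$ unless $|\kappa|\le|\rho|$. By (4),
$$
S^{-1}e_{i,d}S=a^d\,G\,(e_{i,d}\otimes1)+GY.\tag{6}
$$
By Lemma 3, the two expansions of (6) are equal. In the block $(\lambda,\rho)$ this says
$$
a^d\sum_{\square}z_\square^d\,\zeta(\square,\rho)\,\big(G^{(0)}-G^{(\infty)}\big)_{\lambda,\rho+\square}
=\sum_{|\kappa|\le|\rho|}\Big(G^{(\infty)}_{\lambda\kappa}Y^{(\infty)}_{\kappa\rho}-G^{(0)}_{\lambda\kappa}Y^{(0)}_{\kappa\rho}\Big),\tag{7}
$$
where $\square$ runs over the boxes of colour $i$ that can be added to $\rho$. Each product on the right multiplies two series in the same direction. By Lemmas 1 and 2 their orders are bounded independently of $w$, so each coefficient of such a product is a finite sum.

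We induct on $|\mu|$. The case $|\mu|=0$ is Lemma 1. Suppose the claim holds for all columns with at most $m$ boxes, and let $|\rho|=m$. By the induction hypothesis and Lemma 2, the right side of (7) has coefficients in $\mathbb F_0\mathcal A^+$ for every $d$.

The weights $z_\square$ are distinct and the scalars $\zeta(\square,\rho)$ are nonzero. Divide (7) by $a^d$, let $d$ vary, and invert a Vandermonde matrix over $\mathbb F_0$. It follows that each series
$$
\big(G^{(0)}-G^{(\infty)}\big)_{\lambda,\rho+\square}
$$
has coefficients in $\mathbb F_0\mathcal A^+$. By (3), the two expansions of an off-diagonal block have no power of $a$ in common. So each of them separately has coefficients in $\mathbb F_0\mathcal A^+$.

Every $\mu$ with $m+1$ boxes has the form $\rho+\square$ for some $\rho$ and some colour. This proves the claim for $G$. Inverting the finite unitriangular matrix $(G_{\lambda\mu})_{|\lambda|,|\mu|\le m+1}$ proves it for $J$.

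The recursion determines $G$ and $J$, and it uses $s$ only to decide where (3) cuts a series in two. This proves the second assertion. ∎

We record the first step explicitly. Take $w_0=\delta_i$ and let $(1)$ be the partition with one box. Then $\zeta(\square,\emptyset)=q^{-1}-q$ for that box. For $\lambda=\emptyset$, the factor (5) equals
$$
-q^{-1}+\frac{q^{-1}-q}{1-a/z_\square}.
$$
Apply (7) with $\lambda=\rho=\emptyset$ and $d=0$, and use $G_{\emptyset,(1)}=-J_{\emptyset,(1)}$. With (3) this gives
$$
J^{(0)}_{\emptyset,(1)}=\sum_{d<s_i}a^{-d}e_{i,d},\qquad
J^{(\infty)}_{\emptyset,(1)}=-\sum_{d>s_i}a^{-d}e_{i,d}.\tag{8}
$$

**Proof of Theorem A.**

*The inclusion $U^{MO,+}\subset\mathcal A^+$.* Since $D$ does not depend on the slope, $S_{s'}^{-1}S_s=G_{s'}J_s$. By Lemma 3, each block of this matrix equals both of its expansions. By Proposition 4 and (3), it lies in $(\mathbb F_0\mathcal A^+)[a^{\pm1}]$. By the second assertion of Proposition 4, a given block of a wall $R$-matrix is computed by a single $\varepsilon$ for all $v$ and $w$. The inclusion follows.

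*The inclusion $\mathcal A^+\subset U^{MO,+}$.* Take $w_0=\delta_i$ and cross the wall $s_i=d$. By (8), the block $(\emptyset,(1))$ of the wall $R$-matrix is $\pm a^{-d}e_{i,d}$.

*Injectivity of $\mathbf U^+\to\mathcal A^+$.* The map is graded. Let $x\in\mathbf U^+$ have degree $k\in\mathbb N^I$. Take a framing $W=z_1+\dots+z_m+W'$, where $k_i$ of the $z_j$ sit at vertex $i$. Let $\nu$ have one box on each $z_j$ and none on $W'$. Summing (2) over the orders in which these boxes can be added gives
$$
\langle\nu|x|\emptyset\rangle=\operatorname{sh}(x)(z_1,\dots,z_m)\prod_{j}\zeta(z_j,\emptyset).\tag{9}
$$
The product is nonzero, and the $z_j$ are independent variables. So if $x$ acts by zero, then $\operatorname{sh}(x)=0$, and $x=0$ by (H3). ∎

## 4. Proof of Theorem B

### The opposite chamber

Write $\bar S=\bar D\bar J$ and $\bar G=\bar J^{-1}$. Let $\top$ denote matrix transposition in the fixed point bases. The proof of Lemma 1 shows that $\bar G^\top$ and its inverse $\bar J^\top$ satisfy that lemma with $-s$ in place of $s$.

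The computation of Lemma 2, with a box removed instead of added, gives
$$
\bar D^{-1}f_{i,d}\bar D=a^df_{i,d}\otimes1+\bar H.
$$
Here $\bar H_{\lambda\lambda}$ is $f_{i,d}$ with each entry multiplied by the same factor (5). By Lemma 3,
$$
\bar J^\top\big(a^df_{i,d}^\top\otimes1+\bar H^\top\big)\bar G^\top
$$
is a Laurent polynomial in $a$. The operator $f_{i,d}^\top$ adds a box with coefficient $z_\square^d$ times a nonzero scalar.

The proof of Proposition 4 therefore applies with $(\bar G^\top,f^\top)$ in place of $(J,e)$. Transposing back, all coefficients of the blocks of $\bar J$ and $\bar G$ lie in $\mathbb F_0\mathcal A^-$. For $w_0=\delta_i$ we have $\langle\emptyset|f_{i,0}|(1)\rangle=q^{-1}-q$, and the analogue of (8) gives
$$
\big(\bar G^{(0)}-\bar G^{(\infty)}\big)_{(1),\emptyset}=\sum_{d\in\mathbb Z}a^{-d}f_{i,d}.\tag{10}
$$

### Proof of (i)

We have $R=\bar GCJ$ with $C=\bar D^{-1}D$. By (1), the block $C_\lambda=C_{\lambda\lambda}$ acts on $|\nu\rangle$ by $g(B/a)$, where $B=N(\lambda,\nu)$. Its expansions at $0$ (upper signs) and $\infty$ (lower signs) are
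$$
(-q)^{\mp\operatorname{rk}B}\exp\sum_{r>0}\frac{q^{\mp2r}-1}{r}\,\psi_{\mp r}(B)\,a^{\pm r}.\tag{11}
$$
For fixed $\lambda$, the character $B$ is linear in the characters $V_j,W_j$ of $\nu$. So the coefficients of $C_\lambda^{\pm1}$ lie in $\mathbb F_0\mathcal A^0$. The sum
$$R_{\lambda\mu}=\sum_{|\kappa|\le|\mu|}\bar G_{\lambda\kappa}C_\kappa J_{\kappa\mu}$$
is finite. Hence every matrix coefficient of $R$ lies in $\mathcal A$.

Conversely, let $U$ be the algebra these coefficients generate, and take $w_0=\delta_i$. Then
$$
R_{\emptyset,\emptyset}=C_\emptyset,\qquad R_{\emptyset,(1)}=C_\emptyset J_{\emptyset,(1)},\qquad R_{(1),\emptyset}=\bar G_{(1),\emptyset}C_\emptyset,
$$
$$
R_{(1),(1)}=C_{(1)}+\bar G_{(1),\emptyset}C_\emptyset J_{\emptyset,(1)}.
$$
For $\lambda=\emptyset$ we have $B=V_i$. By (11), $U$ contains $(-q)^{\pm v_i}$ and all $\psi_r(V_i)$, and both expansions of $C_\emptyset$ are invertible over $U$. By (8) and (10), $U$ then contains all $e_{i,d}$ and $f_{i,d}$. It therefore contains the coefficients of $C_{(1)}$, for which
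$$
B=V_{i+1}/t_1+V_{i-1}/t_2-V_i/\hbar+W_i/\hbar.
$$
By (11) again, $U$ contains $Z$. Thus $U=\mathcal A$.

### Proof of (ii)

*The image.* Put $M=Z\mathcal A^+\mathrm{vac}$. It is graded, and $[\psi_r(V_i),e_{j,d}]=\delta_{ij}e_{j,d+r}$, so it is stable under $\mathcal A^0$. By (H2) and $f_{i,d}\mathrm{vac}=0$, it is stable under $\mathcal A^-$. Hence $M=\mathcal A\,\mathrm{vac}$.

Next,
$$(R^{-1})_{\lambda\mu}=\sum_\kappa G_{\lambda\kappa}C_\kappa^{-1}\bar J_{\kappa\mu}.$$
On a vector with $m$ boxes, only the finitely many terms with $|\kappa|\le|\mu|+m$ contribute. So the matrix coefficients of $R^{-1}$ also preserve $M$. By (i), $U^{MO}\mathrm{vac}=M$ in the two conventions that include $R$.

Suppose $U^{MO}$ is defined by $R^{-1}$ alone, and put $M'=U^{MO}\mathrm{vac}\subset M$. For $w_0=\delta_i$ we have
$$(R^{-1})_{(1),(1)}\mathrm{vac}=g(W_i/\hbar a)^{-1}\mathrm{vac}.$$
The coefficients of these scalars generate the central algebra $Z$, so the graded space $M'$ is $Z$-stable. It is therefore stable under the blocks of $C(0)^{\pm1}$, where $C(0)$ is the value of $C$ at $a=0$.

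Put $\Xi=1-C(0)(R^{-1})^{(0)}$. By Lemma 1 for both chambers, every exponent in $\Xi_{\lambda\mu}$ strictly exceeds $s\cdot(\dim\lambda-\dim\mu)$. In a fixed total degree only finitely many $\lambda,\mu$ occur, so the excess is bounded below by a positive constant. Hence $R^{(0)}=\sum_{j\ge0}\Xi^jC(0)$ converges $a$-adically there, and its matrix coefficients preserve $M'$. The same argument applies at $\infty$. By (i), $M'\supset\mathcal A\,\mathrm{vac}=M$.

*Injectivity.* Suppose $\sum_jc_jx_j\,\mathrm{vac}=0$, where the $c_j\in Z$ are linearly independent and the $x_j\in\mathbf U^+$ have the same degree. By (9),
$$
\sum_jc_j(z_1+\dots+z_m+W')\,\operatorname{sh}(x_j)(z_1,\dots,z_m)=0\qquad\text{for all }W'.
$$
As functions of $W'$, the $\psi_r(W_i')$ and $(-q)^{w'_i}$ are algebraically independent over $\mathbb F(z_1,\dots,z_m)$. Indeed, finitely many power sums are independent once $w'$ is large, and distinct monomials in the $(-q)^{w'_i}$ are linearly independent functions of large $w'$.

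Adding $z_1+\dots+z_m$ shifts the power sums and rescales the $(-q)^{w'_i}$, which is an invertible substitution. So the functions $c_j(z_1+\dots+z_m+W')$ are linearly independent over $\mathbb F(z_1,\dots,z_m)$. Every $\operatorname{sh}(x_j)$ therefore vanishes, and $x_j=0$ by (H3). ∎
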